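# Gradient Clock Synchronization in General Networks with Byzantine Faults

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a fault-free network of diameter $D$, the optimal skew between neighboring clocks grows as $\log D$. With Byzantine nodes, such bounds have been available only for specially built topologies. We treat every network that meets the classical conditions for tolerating $f$ Byzantine nodes, namely more than $3f$ nodes and connectivity $2f+1$. We first show that no amount of connectivity guarantees logarithmic skew: one faulty node can force a skew linear in $D$. The obstruction is the detour number $r$, the largest increase in distance caused by deleting $2f$ nodes. We give an algorithm whose skew grows as $r+\log D$, with constants independent of $f$. It attains the fault-free optimum at the minimum degree $2f+1$, for every $f$. For networks with long detours, a second algorithm has logarithmic skew apart from an unavoidable drift term. For fixed $f$, and given polylogarithmic slack in the clock rates, our bounds determine the worst-case skew up to a constant factor in three parameter regimes, and up to a logarithmic factor between them.

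**Index Terms:** gradient clock synchronization, Byzantine faults, local skew, connectivity, potential functions.

## I. Introduction

Slotted wireless access and the clocking of large chips both require nearby devices to agree closely on the time. The *global skew*, the largest offset between any two clocks, must grow linearly with the diameter $D$ [1]. Gradient clock synchronization (GCS), introduced by Fan and Lynch [2], seeks instead to minimize the *local skew*, the largest offset between neighbors.

Without faults, the problem is well understood: Lenzen, Locher and Wattenhofer [3] showed that the optimal local skew grows as $\log D$. Their algorithm, however, loses its guarantee if a single node misbehaves. Byzantine clock synchronization is also well understood when only the global skew matters. It requires more than $3f$ nodes and connectivity $2f+1$ [4], [5]. The two theories have been joined only on topologies designed for the purpose. Bund, Lenzen and Rosenbaum [6] replace every node by a clique. Lenzen and Srinivas [7] treat $f=1$ on a layered grid with random faults, and identify fault tolerance at minimal edge overhead as a key open problem.

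This leaves two questions. (1) What local skew is achievable in a given network that meets the classical conditions? (2) Can the fault-free optimum be reached at minimal connectivity, for every $f$ and against worst-case behavior? The difficulty is that GCS makes each node wait for, or chase, its most extreme neighbor, and a faulty node can always play that role.

### A. Main Contributions

Let message delays lie in $[d-u,d]$, and let $\rho$ bound the hardware clock drift.

We first connect local skew to the *detour number* $r$, the largest increase in distance caused by deleting $2f$ nodes. We construct networks of arbitrarily high connectivity on which every algorithm has local skew $\Omega(\min\{ur,d\}+\rho dr)$, where $r$ can be of order $D$ (Theorem 1).

Next, we give an algorithm with local skew
$$O\big((u+\rho d)(1+r+\log D)\big)$$
on every network that meets the classical conditions (Theorem 2). It tolerates any number of faults, provided that each ball of radius $O(r+1)$ contains at most $f$ of them. For every $f$, this yields logarithmic local skew at degree $2f+1$. It also shows that any connected network can be made fault tolerant with an $O(f)$ edge overhead and no additional nodes.

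Finally, we give an algorithm with local skew
$$O\big(d\log (2D^*)+f\rho dD^*\big)$$
on every such network, where $D^*\le D+r$ is the largest diameter after $2f$ deletions (Theorem 3). It requires that logical clock rates may vary by order $f\rho\log(2D^*)$. In the classical model $u=d$, both a logarithmic term and a term of order $\rho dD^*$ are necessary.

### B. Related Work

Reference [6] is the closest earlier work. It achieves local skew $O((u+\rho d)\log D)$ after replacing each node by a clique of size $3f+1$ and each edge by a complete bipartite graph, an edge overhead of $\Theta(f^2)$. Reference [7] reaches in-degree and out-degree 3 for $f=1$. Its logarithmic bound assumes independent failures of probability $o(n^{-1/2})$ and slowly changing delays and clock rates. Reference [8] exploits slowly changing errors in networks without Byzantine nodes. The algorithms of [6] and [7] use content-free pulses, and that of [7] is self-stabilizing. Ours exchange clock values, use knowledge of the topology, and are not self-stabilizing.

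Our proofs use several known ideas. Relaying over redundant paths is due to Dolev [9], and its use for clock offsets is noted by Lenzen and Loss [10]. The trimmed midpoint is that of Welch and Lynch [11]. Running GCS on cluster clocks is the approach of [6]. The slow and fast conditions and their potential functions come from [3] and [12]. Both of our algorithms use McShane's Lipschitz envelope [13]. Relaying a synchronization message on receipt appears, with signatures, in [14]. The lower bounds use shifting [15] and the covering and scaling arguments of [4], [5].

The new elements are the detour lower bounds, a committee rule with a short direct analysis, a distance bias that makes the cost of detours additive, and a signature-free beacon followed by fault-tolerant smoothing at several time scales.

## II. Network Model

The network is a connected undirected graph $G=(V,E)$ with $n$ nodes and diameter $D$, known to the nodes. We write $\operatorname{dist}$ for distance in $G$ and $\operatorname{dist}_X$ for distance in $G-X$. Fix an integer $f\ge1$.

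An unknown set $F$ of nodes is faulty, and the other nodes are correct. Unless stated otherwise, $|F|\le f$. A message between correct neighbors has an arbitrary delay in $[d-u,d]$, where $0<u\le d$. Faulty nodes have full information and can make arbitrary messages arrive at their neighbors at arbitrary times. A receiver knows the link on which a message arrives. Every node sends finitely many messages in any bounded interval.

Each correct node $v$ has a hardware clock $H_v$ with $H_v(0)=0$. Its rate varies arbitrarily in $[1,\vartheta]$, where $\vartheta=1+\rho>1$. Algorithms are deterministic, computation takes no time, and nodes observe time only through their hardware clocks. Fix $\mu$ with $32\rho\le\mu\le1$, and put
$$\delta\triangleq u+\mu d,\qquad \sigma\triangleq\frac{\mu}{16\rho}\ge2 .$$

**Definition 1 (Skew).** An algorithm is *valid* if every correct node $v$ outputs a logical clock $L_v$ with $L_v(0)=0$ and rate in $[1,1+\mu]$. Its *local skew* is the supremum of $|L_v(t)-L_w(t)|$ over executions, times and adjacent correct nodes. Its *two-hop skew* is the same supremum over correct nodes with $\operatorname{dist}(v,w)\le2$. The infima over valid algorithms are $S_1(G)$ and $S_2(G)$.

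**Definition 2 (Admissible Network).** $G$ is *admissible* if $n\ge3f+1$ and $G$ is $(2f+1)$-connected.

**Definition 3 (Detour Number and Fault Diameter).** With maxima over all $|X|\le2f$ and $v,w\notin X$,
$$r\triangleq\max\big(\operatorname{dist}_X(v,w)-\operatorname{dist}(v,w)\big),\qquad D^*\triangleq\max\operatorname{dist}_X(v,w).$$

Both quantities are finite in an admissible network, and $D\le D^*\le D+r$.

## III. Connection between Detours and Local Skew

In this section we assume $u\ge4\rho d$. The assumption excludes the case in which message round trips keep time better than the hardware clocks.

### A. Skew across a Detour

A set of $2f$ nodes can be split into two halves that give conflicting reports. The other nodes must then rely on paths that avoid both halves.

**Lemma 1 (Conflicting Relays).** Let $|X|\le2f$ and $v,w\notin X$, and partition $X$ into sets $X_1,X_2$ of size at most $f$. Every valid algorithm has an execution with $F\in\{X_1,X_2\}$ in which, at some time,
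$$|L_v-L_w|\ge\tfrac18\min\{u\operatorname{dist}_X(v,w),\,d\}.$$

**Lemma 2 (Detours Are Local).** Let $m\ge2$. Suppose that $\operatorname{dist}_X(v,w)\le m$ whenever $|X|\le2f$, $v,w\notin X$ and $\operatorname{dist}(v,w)\le2$. Then $r\le2f(m-2)$.

*Proof:* Both lemmas are proved in Appendix A. ∎

### B. Lower Bounds

For $1\le r\le N-2$ and any $k\ge2f+1$, define the network $G_{r,N}$ as follows. Take cliques $C_0,\dots,C_N$ of size $k$ and join consecutive cliques completely. Add a set $X$ of $2f$ pairwise nonadjacent nodes, each adjacent to all of $C_0\cup C_{r+2}$.

**Theorem 1 (Lower Bounds).** Let $G$ be admissible and let $b=\lceil4\mu/\rho\rceil$.

1. $S_2(G)\ge S_1(G)\ge\frac u8\lfloor\log_bD\rfloor$.
2. $S_2(G)\ge\frac18\min\{u(1+\frac r{2f}),\,d\}$.
3. The network $G_{r,N}$ is admissible and $k$-connected. It has detour number $r$ and diameter in $[N/2,N]$, and
$$S_1(G_{r,N})\ge\max\Big\{\frac{\min\{ur,d\}}{16},\ \frac{\rho dr}{128}\Big\}.$$

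*Proof:* The proof is in Appendix B. ∎

**Remark 1.** Part 1 is the fault-free bound of [3], included with a proof for our delay model. Part 3 with $f=1$ and $r=N-2$ shows that a single fault can force local skew $\Omega(\rho dD)$, however large the connectivity.

## IV. Synchronization in Networks with Short Detours

Let $R\ge1$ and $\ell\ge2$ be integers. We call $G$ *$(R,\ell)$-robust* if $\operatorname{dist}_X(v,w)\le\ell$ whenever $|X|\le2f$, $v,w\notin X$ and $\operatorname{dist}(v,w)\le R+4$. Every admissible network is $(r+4,\,2r+8)$-robust.

In this section, $G$ is admissible and $(R,\ell)$-robust. We replace $|F|\le f$ by the weaker assumption that every ball of radius $\ell$ contains at most $f$ faulty nodes. Put
$$\nu=\frac\mu8,\quad\epsilon=4\ell\delta,\quad\kappa=20\epsilon,\quad D'=\Big\lceil\frac DR\Big\rceil,\quad\lambda=1+\lceil\log_\sigma D'\rceil,\quad\beta=\frac{128\lambda\epsilon}R .$$

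### A. Committees and Offsets

For each $c\in V$, fix a *committee* $K(c)$ of $3f+1$ nodes within distance 2 of $c$. Such a set exists. Either the ball of radius 2 is all of $V$, or the spheres of radii 1 and 2 are both separators, and so each has at least $2f+1$ nodes.

Each $p\in K(c)$ maintains a *virtual clock* $Z_{p,c}$, initially 0. Let $Z_c^+$ and $Z_c^-$ be the largest and smallest of these clocks over the correct members. The *committee graph* $\Gamma$ joins distinct $b,c\in V$ when $\operatorname{dist}(b,c)\le R$. Its distance is $\operatorname{dist}_\Gamma=\lceil\operatorname{dist}/R\rceil$, and its diameter is $D'$.

A node *ticks* whenever its hardware clock is a multiple of $d$. At each tick, node $w$ sends its virtual clock values to every $v$ within distance $R+4$, along every simple path of length at most $\ell$. A message carries its path. It is accepted only from the predecessor on that path and is forwarded at once.

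Consider a virtual clock of $w$ and a path $\pi$ from $w$ to $v$. Let $e_\pi$ be the last value received along $\pi$, plus $|\pi|d$, plus the hardware time elapsed at $v$ since its receipt. Before any receipt, let $e_\pi=H_v$. At each tick, $v$ estimates the clock by
$$\max_{X\subseteq V\setminus\{v,w\},\ |X|\le f}\ \ \min_{\pi\text{ avoiding }X}e_\pi .\tag{1}$$
A node reads its own clocks exactly.

Suppose that all of $K(c)$ is within distance $R+4$ of $v$, and let $Y$ be a virtual or logical clock of $v$. At each tick, $v$ takes the midpoint of the $(f+1)$-st smallest and the $(f+1)$-st largest of its estimates of the clocks $Z_{p,c}$, and subtracts $Y$. It holds the resulting *offset* $o_Y(c)$ until its next tick.

### B. Committee Algorithm

**Algorithm 1 (Committee Algorithm).** At each tick, a node updates its offsets and sets its rates by the following rules.

**Virtual Clocks:** Let $Y=Z_{p,c}$.

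- Set $\xi=1$ if $o_Y(c)>\epsilon$, set $\xi=-1$ if $o_Y(c)<-\epsilon$, and set $\xi=0$ otherwise.
- Call $Y$ *slow*, and set $\chi=0$, if some odd integer $s\ge1$ satisfies
$$\min_{b}o_Y(b)\le-(s-\tfrac12)\kappa\quad\text{and}\quad\max_bo_Y(b)\le(s+\tfrac12)\kappa,\tag{2}$$
where $b$ ranges over the neighbors of $c$ in $\Gamma$. Otherwise call $Y$ *fast*, and set $\chi=1$.

Run $Y$ at $1+\nu(3+\chi+2\xi)$ times the hardware rate.

**Logical Clock:** Node $v$ computes the biased offset
$$q_v=\min_{c:\ \operatorname{dist}(v,c)\le R}\big(o_{L_v}(c)+\beta\operatorname{dist}(v,c)\big).\tag{3}$$
It runs $L_v$ at $1+7\nu$ times the hardware rate if $q_v>0$, and at the hardware rate otherwise.

Since $\rho\le\nu/4$ and $\nu\le1/8$, virtual clocks have rates in $[1+\nu,1+7\nu]$ and logical clocks have rates in $[1,1+8\nu]$. The algorithm is therefore valid.

### C. Performance Analysis

**Lemma 3 (Offsets).** For every $c$ and every time, there is $M\in[Z_c^-,Z_c^+]$ such that each offset to $c$ held by a correct node satisfies
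$$\tfrac12(Z_c^-+M)-\epsilon\le Y+o_Y(c)\le\tfrac12(M+Z_c^+)+\epsilon .$$

*Proof:* The proof is in Appendix C. ∎

The correction $\xi$ never speeds up the leading correct member of a committee and never slows down the trailing one. This keeps the synchronization within committees from interfering with the synchronization between them.

**Lemma 4 (Within a Committee).** At all times, $Z_c^+-Z_c^-\le8\epsilon$. With $\alpha=1+3\nu$, the following hold at almost every time.

- $Z_c^-$ has rate at least $\alpha$.
- If all correct members are fast, $Z_c^-$ has rate at least $\alpha+\nu$.
- If all correct members are slow, $Z_c^+$ has rate at most $\alpha+2\rho$.

**Lemma 5 (Between Committees).** For all $b,c\in V$ and all times,
$$Z_b^+-Z_c^-\le\min\{56\epsilon D',\ 44\epsilon+40\lambda\epsilon\operatorname{dist}_\Gamma(b,c)\}.$$

*Proof:* Both lemmas are proved in Appendix D. ∎

Lemma 5 alone gives a skew of order $\ell\delta\lambda$. The bias in (3) spreads this amount over $R$ hops, which turns the product into a sum.

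**Theorem 2 (Skew of Algorithm 1).** For all correct $v,w$ and all times,
$$|L_v-L_w|\le\min\Big\{40\ell\delta+512\lambda\frac\ell R\,\delta\operatorname{dist}(v,w),\ \ 264\ell\delta D'\Big\}.$$
In particular, every admissible network satisfies $S_1(G)\le S_2(G)=O(\delta(1+r+\log_\sigma D))$, with an absolute constant.

*Proof:* The proof is in Appendix E. ∎

Running the algorithm with $\mu=32\rho$ gives the bound stated in Section I. If $\mu d\le u$, then $\delta\le2u$ and $u\ge4\rho d$. Moreover, $\sigma\le b\le\sigma^8$. Theorems 1 and 2 therefore combine as follows.

**Corollary 1 (Tightness).** Fix $f$ and suppose that $\mu d\le u$.

1. Every admissible network satisfies
$$\min\{S_2(G),d\}=\Theta\big(\min\{u(1+r+\log_\sigma D),\,d\}\big).$$
2. If $ur=O(d)$ or $u=O(\rho d)$, then $S_1(G_{r,N})=\Theta(u(r+\log_\sigma D))$.

**Remark 2.** Skews below one message delay are the range of interest in hardware [7]. In that range, part 1 determines the optimal two-hop skew of each individual network. For the local skew, part 2 shows tightness as a function of $r$ and $D$. We do not claim that Theorem 2 gives the optimal local skew of each individual network.

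## V. Two Sparse Constructions

Theorem 2 reduces the design of a fault-tolerant clock network to a question about detours. We give two answers, both with $R$ and $\ell$ independent of $f$.

### A. Networks of Minimum Degree

Arrange $2N\ge4$ layers in a ring, each with nodes in positions $1,\dots,2f+1$. Between layers $2i$ and $2i+1$, join nodes in different positions. Between layers $2i+1$ and $2i+2$, join nodes in equal positions. Every node has degree $2f+1$, the least possible in an admissible network, and $D\ge N$.

**Corollary 2 (Degree $2f+1$).** This network is admissible and has $r\le8$. Algorithm 1 achieves local skew $O(\delta(1+\log_\sigma D))$ whenever each ball of radius 24 contains at most $f$ faults. For $f=1$, the same bound holds on sufficiently large honeycomb tori, which have degree 3, with radius 32.

For fixed $f$, these balls have bounded size. By a union bound, the fault condition holds with probability $1-o(1)$ under independent failures of probability $o(n^{-1/(f+1)})$. For $f=1$, this is the failure probability of [7]. Here, however, delays, clock rates and faulty behavior may change arbitrarily over time.

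### B. Augmenting a Given Network

**Corollary 3 (Edge Overhead $O(f)$).** Let $G_0$ be connected, with $n\ge3f+1$ nodes, $m$ edges and diameter $D_0$. One can add $O(fm)$ edges, each joining nodes at distance $O(f)$ in $G_0$, to obtain an admissible $(1,11)$-robust network. On it, Algorithm 1 has local skew $O(\delta(1+\log_\sigma D_0))$ whenever each ball of radius 11 contains at most $f$ faults.

*Proof:* Both corollaries are proved in Appendix F. ∎

When $m=O(n)$, this overhead is of optimal order, because admissibility requires degree $2f+1$.

## VI. Synchronization in Networks with Arbitrary Detours

When $ur$ is much larger than $d$, Theorem 2 can be improved. The reason is that correct neighbors learn any flooded message within time $d$ of each other, whatever the faulty nodes do. In this section, $G$ is any admissible network and $|F|\le f$.

### A. Beacons

Let $\ell=\max\{2,D^*\}$, so that $G$ is $(D,\ell)$-robust. Run Algorithm 1 with $R=D$ and with $32\rho$ in place of $\mu$. We call its outputs the *base clocks* $B_x$. As a function of $H_x$, the clock $B_x$ has slope in $[1,1+28\rho]$. By Theorem 2, correct base clocks differ by at most
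$$A_0\triangleq264\ell(u+32\rho d)\le528\ell d .$$

A *step* lasts $W=600\ell d$ units of base time, which suffices to simulate one round of a complete synchronous network (Appendix G). We use the following theorem of Pease, Shostak and Lamport [16]. In a complete synchronous network with $n\ge3f+1$ nodes, at most $f$ of them faulty, there is an $(f+1)$-round protocol after which all correct nodes hold the same vector, and the entry of each correct node is its input. We call this *agreement*. Malformed entries are replaced by 0.

Fix $2f+1$ *leaders* and let $P=(2f+2)W$. A *token* is a triple $(k,i,z)$, where $k$ and $z$ are natural numbers and $i$ is a leader. On first obtaining a token, a node records its hardware time and forwards the token to all neighbors. Period $k\ge1$ starts at base time $kP$ and proceeds as follows.

1. Each leader $i$ releases $(k,i,z_i)$, where $z_i$ is the least number for which it has not yet seen this token.
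2. The nodes agree on the numbers $z_i$ in $f+1$ steps.
3. The *beacon time* $t_x$ of node $x$ is the median of the times at which it first obtained the $2f+1$ agreed tokens. A missing token counts as time $\infty$.
4. Each node $x$ reports the values that its clocks had at time $t_x$, and the nodes agree on these reports in $f+1$ steps.

A faulty node can predict a correct leader's token. It cannot inject that token long before its release, because the leader would then see it and choose another.

**Lemma 6 (Beacons).** In period $k$, every correct node can determine its report on time, and holds the agreed reports by base time $(k+1)P$. For correct $x,y$,
$$|B_x(t_x)-kP|\le P/4,\qquad|t_x-t_y|\le d\operatorname{dist}_F(x,y).$$

### B. Beacon Algorithm

Given $a\in\mathbb R^V$ and $K,A>0$, keep the edges $xy$ with $|a_x-a_y|\le K+A$. Let $\operatorname{dist}'$ be the distance in the resulting graph. The *$(K,A)$-envelope* of $a$ is
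$$a'_x=\min_{z\in V}\big(a_z+K\operatorname{dist}'(x,z)\big).$$

**Lemma 7 (Envelope).** Suppose that $a_x-a_y\le K\operatorname{dist}_F(x,y)+A$ for all correct $x,y$. Then, whatever the faulty entries, all correct $x,y$ satisfy
$$a'_x-a'_y\le K\operatorname{dist}_F(x,y),\qquad a_x-4fA\le a'_x\le a_x .$$

*Proof:* Lemmas 6 and 7 are proved in Appendix G. ∎

Fix an integer $J\ge1$ and let $\theta=\mu/(8J)$. For $0\le j<J$, define
$$K_j=(4j+2)d,\qquad T_j=P\Big\lceil\frac{16fA_j}{\theta P}\Big\rceil,\qquad A_{j+1}=12\rho T_j .$$

**Algorithm 2 (Beacon Algorithm).** Node $x$ maintains clocks $L^0_x=B_x,\ L_x^1,\dots,L^J_x$ and reports them in every period. For each $j<J$, it performs the following.

**Envelope:** In each period $k$ for which $kP$ is a multiple of $T_j$, it computes the $(K_j,A_j)$-envelope $a'$ of the agreed reports of $L^j$. It stores the point $(H_x(t_x),a'_x)$.

**Interpolation:** Let $I^j_x$ be the piecewise linear function through $(0,0)$ and the stored points, with $I_x^j(h)=h$ for $h\le0$. The node sets
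$$L_x^{j+1}(t)=3T_j+I_x^j\big(H_x(t)-3T_j\big).$$

The output is $L_x=L_x^J/(1-\mu/8)$.

### C. Performance Analysis

**Theorem 3 (Skew of Algorithm 2).** Suppose that $q\triangleq96fJ/\sigma\le1/2$. On every admissible network, Algorithm 2 is valid and has local skew
$$O\big(dJ+q^JuD^*+f\rho dD^*\big),$$
with an absolute constant. In particular, $J=\lceil\log_2(2D^*)\rceil$ gives $O(d\log(2D^*)+f\rho dD^*)$.

**Corollary 4 (Worst-Case Local Skew).** Fix $f$. Let $N\ge6$, $u\ge4\rho d$ and $\sigma\ge(288f\log_2(2+N))^2$. Let $\mathcal S(N)$ be the supremum of $S_1(G)$ over admissible networks with $D^*\le N$. Then
$$\mathcal S(N)=\Omega\big(u\log_\sigma N+\min\{uN,d\}+\rho dN\big),$$
$$\mathcal S(N)=O\big(\min\{uN,\ d+d\log_\sigma(1+uN/d)\}+\rho dN\big).$$

*Proof:* Both results are proved in Appendix H. ∎

**Remark 3.** The two bounds agree in the following regimes.

| Regime | $\mathcal S(N)$ |
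|---|---|
| $uN=O(d)$ | $\Theta(uN)$ |
| $u=O(\rho d)$ | $\Theta(\rho dN)$ |
| $u=\Theta(d)$ | $\Theta(d+d\log_\sigma N+\rho dN)$ |

Elsewhere they differ by a factor $O(1+\log_\sigma(1+uN/d))$.

## VII. Conclusion

We have bounded the local skew in every network that meets the classical conditions for Byzantine clock synchronization. Short detours allow the fault-free optimum, even at degree $2f+1$. Long detours can force a skew linear in the diameter, but beyond one message delay the linear part is due to drift alone. Three questions remain open: the logarithmic gap in Remark 3, whether Theorem 3 holds for constant $\sigma$, and the optimal local skew of each individual network. We have not optimized constants or communication costs.

## Appendix A: Proofs of Lemmas 1 and 2

We begin with a shifting estimate. Let $\bar d=d-u/2$. Given $t_0\ge0$ and a function $\varphi\ge0$ on the nodes, put
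$$\gamma_x(t)=t+\min\{\rho(t-t_0)^+,\varphi(x)\}.$$
This function has slope in $[1,\vartheta]$, and $\gamma_x^{-1}(t)=t-\min\{\rho(t-t_0)^+/\vartheta,\varphi(x)\}$. If $|\varphi(x)-\varphi(y)|\le u/4$, then
$$\gamma_y^{-1}(t+\bar d)-\gamma_x^{-1}(t)\in[\bar d-\tfrac u4-\rho d,\ \bar d+\tfrac u4]\subseteq[d-u,d].\tag{4}$$

*Lemma 1.* Let $\Lambda=\frac14\min\{u\operatorname{dist}_X(v,w),d\}$ and $t_0=0$. Set $\varphi=0$ on $X$, and $\varphi(x)=\min\{\Lambda,\frac u4\operatorname{dist}_X(v,x)\}$ elsewhere. Thus $\varphi(v)=0$ and $\varphi(w)=\Lambda$.

Define a run, in terms of hardware times, in which every node follows the algorithm. A message sent by $x$ at hardware time $h$ is treated as follows.

- If $x,y\notin X_1$, it reaches $y$ at hardware time $h+\bar d$.
- If an endpoint is in $X_1$ and neither is in $X_2$, it reaches $y$ at hardware time $\gamma_y(\gamma_x^{-1}(h)+\bar d)$.
- If it travels between $X_1$ and $X_2$, it is dropped.

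Each arrival time is at least $h+\bar d-\Lambda\ge h+d/4$, so the run is well defined by induction on time.

We realize this run as two executions. In both, the faulty nodes deliver to the correct nodes exactly the messages of the run.

In the first execution, $F=X_1$ and $H_x(t)=t$. All delays between correct nodes equal $\bar d$.

In the second, $F=X_2$ and $H_x=\gamma_x$. Delays on correct edges that meet $X_1$ equal $\bar d$, and the other delays are legal by (4).

Let $L_x[h]$ be the logical clock of $x$ at hardware time $h$ in the run. For large $t$, the two executions have skews $L_w[t]-L_v[t]$ and $L_w[t+\Lambda]-L_v[t]$. Validity in the first execution gives $L_w[t+\Lambda]\ge L_w[t]+\Lambda$. One of the two skews therefore has absolute value at least $\Lambda/2$. ∎

*Lemma 2.* Fix $X$ and a shortest path in $G$ between two nodes outside $X$. Let $x_1,\dots,x_s$ be a maximal run of nodes of $X$ on this path, lying between $x_0,x_{s+1}\notin X$.

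Put $z_1=x_0$. Suppose that $z_i\notin X$ is adjacent to $x_i$, where $i<s$. Then $\operatorname{dist}(z_i,x_{i+1})\le2$. Hence some simple path of length at most $m$ joins $z_i$ to $x_{i+1}$ and avoids $X\setminus\{x_{i+1}\}$. Let $z_{i+1}$ be its penultimate node. This node lies outside $X$, is adjacent to $x_{i+1}$, and satisfies $\operatorname{dist}_X(z_i,z_{i+1})\le m-1$.

Finally, $\operatorname{dist}_X(z_s,x_{s+1})\le m$. We have replaced $s+1$ edges by at most $s(m-1)+1$ edges, an increase of at most $s(m-2)$. Summing over the runs proves the lemma. ∎

## Appendix B: Proof of Theorem 1

*Part 1.* Let $I=\lfloor\log_bD\rfloor$ and fix a shortest path with $b^I$ edges. We claim that for each $0\le i\le I$ there are a fault-free execution, a time $t_i$, and nodes $x,y$ of the path at distance $k_i=b^{I-i}$ such that
$$L_x(t_i)-L_y(t_i)\ge iuk_i/8 .$$
The case $i=0$ holds at time 0, and the case $i=I$ proves part 1.

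For the induction step, let $k=k_{i+1}$. Continue the execution after $t_i$ with all hardware rates equal to 1 and delay $\bar d$ for new messages. Put $t_{i+1}=t_i+d+uk/(4\rho)$, so that $t_{i+1}-t_i\le uk/(2\rho)$. By time $t_{i+1}$, the skew has fallen by at most $\mu uk/(2\rho)\le uk_i/8$. Hence some subpath of length $k$ has ends $x',y'$ with $L_{x'}-L_{y'}\ge(i-1)uk/8$ at that time.

Define $\gamma$ with starting time $t_i+d$ and $\varphi(z)=\frac u4(k-\operatorname{dist}(x',z))^+$. Move each event at $z$ from time $t$ to time $\gamma_z^{-1}(t)$, and replace $H_z$ by $H_z\circ\gamma_z$. Messages sent by time $t_i$ are unaffected, and later messages have legal delays by (4). In the new execution, $L_{y'}(t_{i+1})$ is unchanged and $L_{x'}(t_{i+1})$ has grown by at least $uk/4$. This proves the claim.

*Part 2.* If $r=0$, apply Lemma 1 to an edge with $X=\emptyset$. Otherwise, Lemma 2 gives $X,v,w$ with $\operatorname{dist}(v,w)\le2$ and $\operatorname{dist}_X(v,w)\ge2+r/(2f)$. Apply Lemma 1 to them.

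*Part 3.* Deleting fewer than $k$ nodes leaves every clique nonempty, so $G_{r,N}$ is $k$-connected and admissible.

Suppose that a set of at most $2f$ nodes other than $X$ itself is deleted. Each deleted interior node of a shortest path can then be replaced by a surviving node of the same clique, or of $X$. Deleting $X$ adds at most $r$ to any distance, with equality between $C_0$ and $C_{r+2}$. So the detour number is $r$. All distances are at most $N$, and $C_{\lfloor(r+2)/2\rfloor}$ is at distance at least $N/2$ from $C_N$.

Fix $v\in C_0$ and $w\in C_{r+2}$. In every execution, these nodes have a correct common neighbor. An algorithm with local skew $S$ therefore keeps them within $2S$, and Lemma 1 gives $S\ge\min\{ur,d\}/16$.

For the drift bound, let $m=\lfloor(r+1)/2\rfloor$, $\mathcal A=C_0\cup\dots\cup C_m$ and $\mathcal B=C_{m+1}\cup\dots\cup C_N$. Split $X$ into halves $X_0,X_1$. Let $p=\lceil2\mu/\rho\rceil$, so that $\vartheta^p\le e^{2\mu+\rho}<8$. Build an auxiliary system from the following parts.

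- *Block $j$*, for $0\le j\le p+1$, is a copy of $\mathcal A$ if $j$ is even and of $\mathcal B$ if $j$ is odd.
- *Connector $j$*, for $0\le j\le p$, is a copy of $X_{j\bmod2}$. It is joined to blocks $j$ and $j+1$ as in $G_{r,N}$.

Every copy runs the algorithm of its original, and messages on missing links are dropped. At auxiliary time $s$, nodes with index $j$ have hardware time $\vartheta^js$. Their messages have delay $d\vartheta^{-j}$.

For $0\le j\le p$, define an execution $\mathcal E_j$ of $G_{r,N}$ with real time $t=\vartheta^js$. Blocks $j$ and $j+1$ and connector $j$ are its correct nodes. Their rates are 1 or $\vartheta$, and their delays are $d$ or $d/\vartheta\ge d-u$. The other half of $X$ is faulty. It replays the messages of connector $j-1$ to block $j$ and those of connector $j+1$ to block $j+1$, staying silent where no such connector exists. Messages between $C_m$ and $C_{m+1}$ have delay $d$.

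These last messages are the only source of differences from the auxiliary system. Their effect must travel at least $r/2$ hops to reach $v$ or $w$. Hence the histories of $v$ and $w$ agree with the auxiliary system up to real time $rd/4$.

Let $s^*=rd/32$, so that $\vartheta^js^*\le rd/4$ for $j\le p$. Let $l_j$ be the logical clock, at auxiliary time $s^*$, of the copy of $v$ or $w$ in block $j$. Execution $\mathcal E_j$ gives $|l_{j+1}-l_j|\le2S$. Validity in $\mathcal E_0$ and $\mathcal E_p$ gives $l_0\le(1+\mu)s^*$ and $l_p\ge\vartheta^ps^*$. Thus
$$2pS\ge(\vartheta^p-1-\mu)s^*\ge(p\rho-\mu)s^*\ge p\rho s^*/2,$$
and $S\ge\rho dr/128$. ∎

## Appendix C: Proof of Lemma 3

All clocks have rates in $[1,1+\mu]$. Let $Z$ be a virtual clock of a correct node $w$, and let $\pi$ be a path of $j\ge1$ edges from $w$ to $v$ whose nodes are all correct. Every message accepted along $\pi$ is then genuine.

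If no message has arrived by time $t$, then $t\le jd$ and $|e_\pi-Z|\le\mu jd$. Otherwise, suppose the last message received was sent at $t_s$ and arrived at $t_a$. Ticks are at most $d$ apart, and transit times lie in $[j(d-u),jd]$. Hence $t-t_a\le(j+1)d$ and $t-t_s\le(2j+1)d$. We have
$$e_\pi(t)-Z(t)=[jd-(t_a-t_s)]+[H_v(t)-H_v(t_a)-(t-t_a)]-[Z(t)-Z(t_s)-(t-t_s)].$$
The three brackets lie in $[0,ju]$, $[0,\rho(j+1)d]$ and $[0,\mu(2j+1)d]$. In both cases, $|e_\pi-Z|\le3\ell\delta$.

Let $F_v$ be the set of faulty nodes within distance $\ell$ of $v$, so that $|F_v|\le f$. Taking $X=F_v$ shows that (1) is at least $Z-3\ell\delta$. For any $X$ in (1), robustness provides a path that avoids $X\cup F_v$. So (1) is at most $Z+3\ell\delta$.

Let $t'$ be the last tick of $v$ up to time $t$. Then $Y(t)+o_Y(c)$ is the trimmed midpoint of the estimates made at $t'$, each increased by $Y(t)-Y(t')$. For a correct member $p$, this increased estimate is within $3\ell\delta+\mu d\le\epsilon$ of $Z_{p,c}(t)$.

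Let $M$ be the median of the clocks of a fixed set of $2f+1$ correct members. The $(f+1)$-st smallest increased estimate is at least $Z_c^--\epsilon$, because at most $f$ members are faulty. It is at most $M+\epsilon$, because $f+1$ correct clocks are at most $M$. Symmetrically, the $(f+1)$-st largest lies in $[M-\epsilon,Z_c^++\epsilon]$. Averaging proves the lemma. ∎

## Appendix D: Proofs of Lemmas 4 and 5

All clocks are Lipschitz functions. We use the fact that, at almost every time, the derivative of a finite maximum or minimum equals the derivative of each function attaining it.

*Lemma 4.* Let $Y$ and $Y'$ be correct virtual clocks attaining $Z_c^+$ and $Z_c^-$. By Lemma 3, $o_Y(c)\le\epsilon$ and $o_{Y'}(c)\ge-\epsilon$. So $Y$ has $\xi\le0$ and $Y'$ has $\xi\ge0$. The three rate bounds follow, since $\vartheta\alpha\le\alpha+2\rho$.

Suppose that $Y-Y'>8\epsilon$. Lemma 3 places $Y+o_Y(c)$ and $Y'+o_{Y'}(c)$ in an interval of length $(Y-Y')/2+2\epsilon$. Hence
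$$o_{Y'}(c)-o_Y(c)\ge\tfrac12(Y-Y')-2\epsilon>2\epsilon .$$
So $Y$ has $\xi=-1$ or $Y'$ has $\xi=1$. The multiplier of $Y'$ then exceeds that of $Y$ by at least $\nu$. Drift adds at most $2\rho\le\nu$ to the rate of $Y$. Thus $Z_c^+-Z_c^-$, which starts at 0, cannot increase while it exceeds $8\epsilon$. ∎

*Lemma 5.* Put $x_c^\pm(t)=Z_c^\pm(t)-\alpha t$. By Lemma 4, each $x_c^-$ is nondecreasing. By Lemmas 3 and 4, the offset from a correct virtual clock of $b$ to a neighbor $b'$ in $\Gamma$ is within $9\epsilon<\kappa/2$ of both $x_{b'}^+-x_b^+$ and $x_{b'}^--x_b^-$. This has two consequences.

(S) *If $s\ge1$ is odd and $b\ne c$ maximizes $x_b^+-s\kappa\operatorname{dist}_\Gamma(b,c)$, then all correct members of $b$ are slow.*

Indeed, a neighbor $b'$ closer to $c$ has $x_{b'}^+-x_b^+\le-s\kappa$, and every neighbor has $x_{b'}^+-x_b^+\le s\kappa$. So (2) holds.

(F) *If $s'\ge0$ is even and $z\ne b$ minimizes $x_z^-+s'\kappa\operatorname{dist}_\Gamma(z,b)$, then all correct members of $z$ are fast.*

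Indeed, a neighbor $z'$ closer to $b$ has $x_{z'}^--x_z^-\ge s'\kappa$, and every neighbor has $x_{z'}^--x_z^-\ge-s'\kappa$. So the largest offset exceeds $(s'-\frac12)\kappa$ and the smallest exceeds $-(s'+\frac12)\kappa$. An odd $s$ satisfying (2) would then obey $s'-1<s<s'+1$, which is impossible.

Fix a finite time horizon. For $s\ge0$, let $\Psi_s\ge0$ be the maximum of $x_b^+-x_c^--s\kappa\operatorname{dist}_\Gamma(b,c)$ over all $b,c$ and all times up to the horizon. We claim that, for odd $s$,
$$\Psi_s\le8\epsilon+\Psi_{s-1}/\sigma.\tag{5}$$

Fix $c$ and a time $t$ up to the horizon. Let $T=\Psi_{s-1}/\nu$, so that $2\rho T=\Psi_{s-1}/\sigma$. Put
$$U=\max_b\big(x_b^+-s\kappa\operatorname{dist}_\Gamma(b,c)\big).$$
While $U-x_c^->8\epsilon$, no maximizer equals $c$. By (S) and Lemma 4, $U$ then has rate at most $2\rho$. So if $U-x_c^-\le8\epsilon$ at some time in $[\max\{0,t-T\},t]$, then $U(t)-x_c^-(t)\le8\epsilon+2\rho T$.

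Otherwise $t'=t-T>0$ and $U(t)\le U(t')+2\rho T$. Let $b$ attain $U(t')$, let $y=x_b^-(t')$, and put
$$Q=\min_z\big(x_z^-+(s-1)\kappa\operatorname{dist}_\Gamma(z,b)\big).$$
The function $Q$ is nondecreasing, and $Q(t')\ge y-\Psi_{s-1}$. After time $t'$, and while $Q<y$, no minimizer equals $b$. By (F) and Lemma 4, $Q$ then has rate at least $\nu$. Hence $Q(t)\ge y$, and
$$x_c^-(t)\ge y-(s-1)\kappa\operatorname{dist}_\Gamma(b,c)\ge U(t')-8\epsilon .$$
Again $U(t)-x_c^-(t)\le8\epsilon+2\rho T$. This proves (5).

Since $\Psi_0\le\Psi_1+\kappa D'$ and $\sigma\ge2$, inequality (5) gives $\Psi_0\le2(8\epsilon+\kappa D')\le56\epsilon D'$. Since $\Psi_{s+1}\le\Psi_s$, iterating (5) gives
$$\Psi_{2\lambda-1}\le16\epsilon+\Psi_0/\sigma^\lambda\le44\epsilon .$$
Finally, $(2\lambda-1)\kappa\le40\lambda\epsilon$, and the horizon was arbitrary. ∎

## Appendix E: Proof of Theorem 2

Define
$$\Phi_v=\min_{c\in V}\big(Z_c^-+\beta\operatorname{dist}(v,c)\big).$$
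Then $\Phi_v(0)=0$, and $\Phi_v$ has rate in $[\vartheta,1+7\nu]$. The triangle inequality gives $|\Phi_v-\Phi_w|\le\beta\operatorname{dist}(v,w)$. Since $\min_cZ_c^-\le\Phi_v\le Z_v^-$, Lemma 5 also gives $|\Phi_v-\Phi_w|\le56\epsilon D'$.

If $\operatorname{dist}(v,c)>R$, then $\operatorname{dist}_\Gamma(v,c)\le2\operatorname{dist}(v,c)/R$. By Lemma 5,
$$Z_v^--Z_c^-\le124\lambda\epsilon\operatorname{dist}(v,c)/R<\beta\operatorname{dist}(v,c).$$
The minimum defining $\Phi_v$ is therefore attained within distance $R$ of $v$. Lemmas 3 and 4 now give
$$\Phi_v-L_v-\epsilon\le q_v\le\Phi_v-L_v+9\epsilon .$$

If $L_v-\Phi_v>9\epsilon$, then $q_v<0$ and $L_v$ has rate at most $\vartheta$. If $\Phi_v-L_v>\epsilon$, then $q_v>0$ and $L_v$ has rate at least $1+7\nu$. Hence $-\epsilon\le L_v-\Phi_v\le9\epsilon$ at all times, and
$$|L_v-L_w|\le10\epsilon+\min\{\beta\operatorname{dist}(v,w),\,56\epsilon D'\}.$$
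Substituting $\epsilon$ and $\beta$ gives the stated bound. The last assertion follows by taking $R=r+4$ and $\ell=2R$. ∎

## Appendix F: Proofs of Corollaries 2 and 3

*Corollary 2.* Consider the nodes in positions $a\ne b$ of a layer $Y$, and choose $j\notin\{a,b\}$. Let $M$ be the layer joined to $Y$ by different positions, and $M'$ the layer joined to it by equal positions. Let $Y'$ be the other layer adjacent to $M'$. The two nodes are joined by the following paths:

- $Y_aM_iY_b$, for each $i\notin\{a,b\}$;
- $Y_aM_bY_jM_aY_b$;
- $Y_aM'_aY'_jM'_bY_b$.

These are $2f+1$ internally disjoint paths of length at most 4. So any two surviving nodes of a layer remain within distance 4 after $2f$ deletions.

Consecutive layers contain a perfect matching. Hence $2f+1$ disjoint paths cross the shorter arc between any two layers, using one node per layer, and one of these paths survives. It follows that $\operatorname{dist}_X\le\operatorname{dist}+8$. The network is thus admissible and $(12,24)$-robust, and Theorem 2 applies.

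In the honeycomb, let $v,w$ have a common neighbor $x$. The boundary of the three faces around $x$ is a 12-cycle through $v$ and $w$. Together with $vxw$, it provides internally disjoint paths of lengths 2, 4 and 8. Lemma 2 gives $r\le12$, so the network is admissible and $(16,32)$-robust. ∎

*Corollary 3.* The cube of a connected graph with at least three nodes is Hamiltonian [17]. So the nodes can be ordered with consecutive nodes at distance at most 3 in $G_0$. Cut this order into blocks of between $2f+1$ and $4f+1$ nodes, and make each block a clique. Whenever an edge of $G_0$ joins two blocks, add a matching of size $2f+1$ between them.

This adds at most $2fn+(2f+1)m$ edges, each spanning a distance of at most $24f+1$ in $G_0$. After $2f$ deletions, every matching retains an edge. Surviving nodes at distance $j$ in the augmented network therefore remain within distance $2j+1$. The network is admissible and $(1,11)$-robust, and its diameter is at most $D_0$. ∎

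## Appendix G: Proofs of Lemmas 6 and 7

*Lemma 6.* To simulate a round, each node sends its messages at the start of a step, along all simple paths of length at most $\ell$, tagged with the step number. Base clocks have rate at most 2, and $A_0+2\ell d<W$. So copies on correct paths arrive before the step ends at the receiver.

The receiver accepts a value if, for some set $X$ of at most $f$ nodes other than the two endpoints, it was the first value of that step on every path avoiding $X$. If there is no unique such value, the receiver uses a default. For a correct sender, the true value qualifies with $X=F$. No other value qualifies, since some path avoids $X\cup F$. Both agreements therefore finish on schedule.

Suppose a correct leader releases its token at real time $s$. The graph $G-F$ has diameter at most $\ell$, so every correct node obtains the token by time $s+\ell d$. No correct node obtains it before time $s-\ell d$, since the leader would then have seen it before time $s$. Thus each correct node first obtains the token at a base time within $A_0+2\ell d<W$ of $kP$.

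At least $f+1$ leaders are correct. So the median is determined when the first agreement ends, and it lies between the arrival times of two tokens of correct leaders. Since $W\le P/4$, the first inequality follows.

For any token, two correct neighbors either both never obtain it, or first obtain it within time $d$ of each other. Their medians therefore differ by at most $d$. Summing along a path gives the second inequality. ∎

*Lemma 7.* Every edge between correct nodes is kept, and $a'$ changes by at most $K$ across a kept edge. This gives the first inequality. The choice $z=x$ gives $a'_x\le a_x$.

Consider a simple path of kept edges from $x$ to $z$. It splits into at most $f+1$ subpaths of correct nodes and at most $2f$ edges with a faulty endpoint. Along each piece, $a$ drops by at most $K$ times its length plus $A$. Hence
$$a_x-a_z\le K\operatorname{dist}'(x,z)+(3f+1)A,$$
and $3f+1\le4f$. ∎

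## Appendix H: Proofs of Theorem 3 and Corollary 4

*Theorem 3.* We prove by induction on $j$ that correct nodes can compute $L^j$ online, that $L^j_x(0)=0$, and that the following hold.

(a) As a function of $H_x$, the clock $L_x^j$ has slope in $[1-j\theta,\ 1+28\rho+j\theta]$.

(b) $L_x^j(t)-L_y^j(t)\le4jd\operatorname{dist}_F(x,y)+A_j$ for all correct $x,y$ and all $t$.

The hypothesis $q\le1/2$ implies $\rho\le\mu/3072$. So any clock satisfying (a) for some $j\le J$ has real rate in $[1-\mu/8,\ 1+\mu/4]$, and in particular at most 2. The base clocks satisfy the claims for $j=0$.

Assume the claims for $j$, and write $T=T_j$. Let $t_x^i$ be the beacon time of the period that starts at base time $iT$, and let $p_x^i$ be the corresponding envelope value. Put $t_x^0=p_x^0=0$.

*Computability.* The segment of $I_x^j$ that starts at $H_x(t_x^i)$ is first needed $3T$ hardware time after $t_x^i$. By Lemma 6, the base time is then at least $iT-P/4+3T\ge(i+1)T+P$. The other endpoint of the segment is therefore already known.

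*Envelope values.* By (b) and Lemma 6, the reports of correct nodes satisfy
$$L_x^j(t^i_x)-L_y^j(t^i_y)\le K_j\operatorname{dist}_F(x,y)+A_j .$$
Lemma 7 gives
$$p_x^i-p_y^i\le K_j\operatorname{dist}_F(x,y),\qquad 0\le L_x^j(t_x^i)-p_x^i\le4fA_j .\tag{6}$$

*Slopes.* Between $t_x^i$ and $t_x^{i+1}$, the base clock advances by between $T/2$ and $3T/2$. So the hardware clock advances by at least $T/4$, and real time advances by at most $3T/2$. By (6), the slope of $I_x^j$ on this segment differs from the average slope of $L_x^j$ by at most $16fA_j/T\le\theta$. This proves (a) for $j+1$.

*Skew.* Extend $H_x$ by $H_x(s)=s$ for $s<0$, and put $M_x(s)=I_x^j(H_x(s))$. Let $N_x$ interpolate the points $(t_x^i,p_x^i)$ linearly in real time, with $N_x(s)=s$ for $s<0$. Both functions have slopes in $[0,2]$.

On each segment, the elapsed fractions of hardware time and of real time differ by at most $\rho$. Also $p_x^{i+1}-p_x^i\le3T$. Hence $|M_x-N_x|\le3\rho T$.

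Write $s\ge0$ as $(1-\omega)t_x^i+\omega t_x^{i+1}$ with $\omega\in[0,1]$, and let $s'=(1-\omega)t_y^i+\omega t_y^{i+1}$. Then $|s-s'|\le d\operatorname{dist}_F(x,y)$, and (6) gives $N_x(s)-N_y(s')\le K_j\operatorname{dist}_F(x,y)$. Thus
$$N_x(s)-N_y(s)\le(K_j+2d)\operatorname{dist}_F(x,y)=4(j+1)d\operatorname{dist}_F(x,y).$$
This also holds for $s<0$.

Finally, $L_x^{j+1}(t)=3T+M_x(s_x)$, where $H_x(s_x)=H_x(t)-3T$. Since $t-s_x\in[3T/\vartheta,3T]$, we have $|s_x-s_y|\le3\rho T$. Replacing $M_y(s_y)$ by $M_y(s_x)$ costs at most $6\rho T$, and replacing $M$ by $N$ at both nodes costs at most another $6\rho T$. Therefore
$$L_x^{j+1}(t)-L_y^{j+1}(t)\le4(j+1)d\operatorname{dist}_F(x,y)+12\rho T,$$
which is (b) for $j+1$.

The output has rate between 1 and $(1+\mu/4)/(1-\mu/8)\le1+\mu$, so it is valid. The definition of $T_j$ gives $A_{j+1}\le12\rho P+qA_j$, and hence $A_J\le q^JA_0+24\rho P$. The local skew is at most
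$$\tfrac87\big(4Jd+q^JA_0+24\rho P\big).$$
Since $A_0=O((u+\rho d)D^*)$ and $P=O(fdD^*)$, the theorem follows. ∎

*Corollary 4.* For the lower bound, let $N'=\lfloor N/2\rfloor$. The network $G_{N'-2,N'}$ has fault diameter at most $N$. Its detour number and diameter are both $\Theta(N)$. Apply parts 1 and 3 of Theorem 1.

For the upper bound, the base clocks alone have skew $A_0=O(uN+\rho dN)$. Alternatively, run Algorithm 2 with
$$J=\lceil2\log_\sigma(2+uN/d)\rceil\le3\log_2(2+N).$$
The assumption on $\sigma$ gives $q\le\sigma^{-1/2}\le1/2$, so that $q^JuN\le d$. Theorem 3 then yields the other term of the minimum. ∎
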